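\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}

\title{Densities of nested Archimedean copulas\\ via the multinomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density of a two-level nested Archimedean copula was found by Hofert and Pham. Their proof writes the copula as a mixture, differentiates under the integral sign with Fa\`a di Bruno's formula, multiplies the resulting polynomials, and integrates. This note replaces these steps by one polynomial expansion, which gives both the inner generator derivatives and the density. The expansion needs only the chain rule, the product rule, and the multinomial theorem. Neither Bernstein's theorem nor any form of Fa\`a di Bruno's formula is assumed. Furthermore, the statement about the signs of the coefficients is made exact, and the argument is carried over to any number of nesting levels.
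\end{abstract}

\noindent\textbf{Keywords}\\
Nested Archimedean copulas, generator derivatives, Bell polynomials, multinomial theorem.

\smallskip
\noindent\textbf{MSC2010}\\
62H05, 62H99, 26A24.

\section{Introduction}

Nested Archimedean copulas model random vectors whose components fall into groups, with one kind of dependence inside each group and another between the groups. With two \emph{levels}, a \emph{root copula} $C_0$, and $d_0$ \emph{child copulas} of dimensions $d_1,\dots,d_{d_0}\ge1$, the model is
\begin{equation}\label{nac}
 C(\bm u)=C_0\bigl(C_1(\bm u_1),\dots,C_{d_0}(\bm u_{d_0})\bigr),\qquad
 \bm u=(\bm u_1,\dots,\bm u_{d_0})\in[0,1]^d,
\end{equation}
where $d=d_1+\dots+d_{d_0}$. Each $C_s$, $s\in\{0,\dots,d_0\}$, is Archimedean with a \emph{generator} $\psi_s\in\Psi_\infty$, that is,
\[
 C_s(\bm u_s)=\psi_s(t_s(\bm u_s)),\qquad t_s(\bm u_s)=\sum_{j=1}^{d_s}\psi_s^{-1}(u_{sj}).
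\]
Here $\Psi_\infty$ consists of the continuous functions $\psi:[0,\infty]\to[0,1]$ with $\psi(0)=1$ and $\psi(\infty)=0$ which are \emph{completely monotone}, meaning that $(-1)^k\psi^{(k)}\ge0$ on $(0,\infty)$ for all $k\in\IN_0$.

Likelihood methods require the density of \eqref{nac}. It was obtained by \citet[Theorem~3.3]{hp}, who use Bernstein's theorem to write $C$ as a mixture and then treat the integrand with Fa\`a di Bruno's formula and a Cauchy product. Their Lemma~6.1 offers a second route, which starts from the multivariate formula of \citet{hardy} and sorts set partitions by groups. Recently, \citet{yl} turned the resulting recursion into an algorithm for arbitrary trees and censored data. They also take Fa\`a di Bruno's formula as known, and they evaluate the Bell polynomials in it by raising Taylor polynomials to powers; see their Section~3.2 and Appendix~A.1.

These treatments quote a higher-order chain rule and then need a further step to combine the children. Our goal is a proof which needs neither. We substitute the Taylor polynomials of all children into that of the root at once and read off one coefficient. Substituting Taylor expansions is an old device. It goes back to \citet{arbogast} and underlies classical proofs of Fa\`a di Bruno's formula; see \citet{johnson} for the history and \citet{hartmann} for a recent general account. The contribution here is the observation that this device alone gives both formulas of Hofert and Pham, with one line more than it takes to prove the chain rule they start from.

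Section~\ref{sec.nac} collects two standard facts. Section~\ref{sec.main} presents the expansion and the theorem. Examples follow in Section~\ref{sec.ex}, and Section~\ref{sec.ext} treats more than two levels. All proofs are in the appendix; they use no results beyond elementary analysis.

\section{Nested Archimedean copulas}\label{sec.nac}

The construction \eqref{nac} is due to \citet{joe} in low dimensions and to \citet{mcneil} in general. It is governed by the \emph{nodes}
\[
 g_s=\psi_0^{-1}\circ\psi_s,\qquad s\in\{1,\dots,d_0\},
\]
which Hofert and Pham denote by $\mathring\psi_{0s}$. The \emph{sufficient nesting condition} asks that every $g_s'$ be completely monotone. The functions
\[
 \psi_{0s}(t;v_0)=\exp(-v_0g_s(t)),\qquad v_0>0,
\]
are called \emph{inner generators}.

The following two facts are well known and are used tacitly by \citet{hp}. They play no part in the computation and serve only to settle smoothness, strict signs, and absolute continuity. Proofs are included for completeness.

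\begin{lemma}\label{lem}\leavevmode
\begin{enumerate}
\item If $\varphi$ is completely monotone and not constant, then $(-1)^k\varphi^{(k)}>0$ on $(0,\infty)$ for all $k\in\IN_0$.
\item Let $H:[0,1]^d\to\IR$ be continuous, zero whenever one argument is zero, and smooth on $(0,1)^d$ with $\partial_1\cdots\partial_dH\ge0$. Then $H(\bm u)$ is the integral of $\partial_1\cdots\partial_dH$ over $\prod_i(0,u_i)$, for all $\bm u\in[0,1]^d$.
\end{enumerate}
\end{lemma}

By Part (1), each $\psi_s$ is a homeomorphism of $[0,\infty]$ onto $[0,1]$ whose inverse is smooth on $(0,1)$ with negative derivative. Hence the nodes are smooth on $(0,\infty)$ with $g_s'>0$. Moreover, $C$ is continuous on $[0,1]^d$, smooth on $(0,1)^d$, and zero whenever one argument is zero.

\section{Inner generator derivatives and densities for two levels}\label{sec.main}

\subsection{The basic idea}

Put $\bm t(\bm u)=(t_1(\bm u_1),\dots,t_{d_0}(\bm u_{d_0}))$. Then $C(\bm u)=G(\bm t(\bm u))$, where
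\[
 G(\bm x)=\psi_0\bigl(g_1(x_1)+\dots+g_{d_0}(x_{d_0})\bigr).
\]
Differentiating in $u_{sj}$ differentiates $G$ in $x_s$ and produces the factor $(\psi_s^{-1})'(u_{sj})$, which contains no other variable. Doing this once for each variable gives, on $(0,1)^d$,
\begin{equation}\label{reduce}
 \frac{\partial^dC(\bm u)}{\partial u_{11}\cdots\partial u_{d_0d_{d_0}}}
 =\bigl(\partial_1^{d_1}\cdots\partial_{d_0}^{d_{d_0}}G\bigr)(\bm t(\bm u))
 \cdot\prod_{s=1}^{d_0}\prod_{j=1}^{d_s}(\psi_s^{-1})'(u_{sj}).
\end{equation}

The challenge is that the variables $x_s$ are tied together inside $\psi_0$. Hofert and Pham separate them by writing $\psi_0$ as a mixture of exponentials. Powers separate them just as well, by the multinomial theorem. Since a derivative at one point cannot distinguish $\psi_0$ from a Taylor polynomial of high enough order, finitely many powers suffice and no integral is needed.

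\subsection{The tool needed: the multinomial theorem}

We use the multinomial theorem in the form
\begin{equation}\label{mult}
 \frac{(z_1+\dots+z_m)^k}{k!}=\sum_{\substack{\bm j\in\IN_0^m\\ j_1+\dots+j_m=k}}\ \prod_{s=1}^m\frac{z_s^{j_s}}{j_s!}.
\end{equation}
For $n\in\IN$ and $k\in\IN_0$, the \emph{Bell polynomial} $B_{n,k}$, evaluated at the derivatives of a function $g$, is by definition
\begin{equation}\label{bell}
 B_{n,k}[g](x)=n!\sum_{\substack{i_1+i_2+\dots=k\\ i_1+2i_2+\dots=n}}\ \prod_{l\ge1}\frac1{i_l!}\biggl(\frac{g^{(l)}(x)}{l!}\biggr)^{i_l},
\end{equation}
where all $i_l\in\IN_0$. The summands correspond to the ways of writing $n$ as a sum of $k$ positive integers, so the sum is non-empty precisely if $1\le k\le n$. Subtracting the two constraints gives
\begin{equation}\label{weight}
 \sum_{l\ge1}(l-1)i_l=n-k.
\end{equation}
Thus no derivative of order above $n-k+1$ occurs, and \eqref{bell} is the quantity usually written $B_{n,k}(g'(x),\dots,g^{(n-k+1)}(x))$.

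\begin{proposition}\label{prop}
Let $m,n_1,\dots,n_m\in\IN$. Let $g_s$ be any function which is smooth near $x_s$, $s\in\{1,\dots,m\}$, and let $f$ be smooth near $y=g_1(x_1)+\dots+g_m(x_m)$. Then
\begin{equation}\label{key}
 \frac{\partial^{n_1}}{\partial x_1^{n_1}}\cdots\frac{\partial^{n_m}}{\partial x_m^{n_m}}
 f\biggl(\sum_{s=1}^mg_s(x_s)\biggr)
 =\sum_{j_1=1}^{n_1}\cdots\sum_{j_m=1}^{n_m}f^{(j_1+\dots+j_m)}(y)\prod_{s=1}^mB_{n_s,j_s}[g_s](x_s).
\end{equation}
\end{proposition}

For $m=1$ this is Fa\`a di Bruno's formula. For general $m$ it could be extracted from the multivariate versions of \citet{cs} or \citet{hardy}, or obtained by iterating the case $m=1$. The direct proof in the appendix relies on none of these. It rests on two classical ideas: the coefficients in a higher-order chain rule can be found by specializing the functions, see \citet{riordan}, and Bell polynomials are coefficients of powers of a series, see \citet[Section~3.3]{comtet}.

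\subsection{The main result}

Both parts of the theorem of \citet{hp} are instances of \eqref{key}. The first has an exponential as outer function, and the second has $\psi_0$.

\begin{theorem}\label{thm}
Let $\psi_0,\dots,\psi_{d_0}\in\Psi_\infty$ satisfy the sufficient nesting condition.
\begin{enumerate}
\item For $s\in\{1,\dots,d_0\}$, $n\in\IN$, and $t,v_0>0$,
\begin{equation}\label{inner}
 \psi_{0s}^{(n)}(t;v_0)=\psi_{0s}(t;v_0)\sum_{k=1}^na_{s,nk}(t)(-v_0)^k,\qquad
 a_{s,nk}(t)=B_{n,k}[g_s](t).
\end{equation}
One has $\sign a_{s,nk}(t)=(-1)^{n-k}$, except when $g_s$ is linear and $k<n$, in which case $a_{s,nk}(t)=0$. If $\psi_s=\psi_0$, then $a_{s,11}(t)=1$.
\item The function \eqref{nac} has the density
\begin{equation}\label{dens}
 c(\bm u)=\biggl(\,\sum_{k=d_0}^db^{d_0}_{\bm d,k}(\bm t(\bm u))\,\psi_0^{(k)}(t(\bm u))\biggr)
 \cdot\prod_{s=1}^{d_0}\prod_{j=1}^{d_s}(\psi_s^{-1})'(u_{sj}),\qquad\bm u\in(0,1)^d,
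\end{equation}
where $t(\bm u)=\psi_0^{-1}(C(\bm u))$, $\bm d=(d_1,\dots,d_{d_0})$, and
\begin{align*}
 b^{d_0}_{\bm d,k}(\bm t(\bm u))&=\sum_{\bm j\in\mathcal Q^{d_0}_{\bm d,k}}\prod_{s=1}^{d_0}a_{s,d_sj_s}(t_s(\bm u_s)),\\
 \mathcal Q^{d_0}_{\bm d,k}&=\bigl\{\bm j\in\IN^{d_0}:j_1+\dots+j_{d_0}=k,\ j_s\le d_s\text{ for all }s\bigr\}.
\end{align*}
Equivalently, $b^{d_0}_{\bm d,k}(\bm t(\bm u))$ is the coefficient of $z^k$ in $\prod_{s=1}^{d_0}\sum_{j=1}^{d_s}a_{s,d_sj}(t_s(\bm u_s))z^j$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The original statement gives the sign $(-1)^{n-k}$ without exception. The exception is necessary: if $\psi_s=\psi_0$, then $g_s(t)=t$ and $a_{s,21}=g_s''=0$. Theorem~\ref{thm} shows that linear nodes are the only case in which the original sign has to be read in the weak sense.
\item The proof does not assume that $C$ is a distribution function. It shows that $c\ge0$ and that $c$ integrates to $C$. Since \eqref{nac} plainly has uniform margins, this also recovers the result of \citet{mcneil} that the sufficient nesting condition makes $C$ a copula.
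\item The mixing distribution of $\psi_0$ never appears. There is thus no differentiation under an integral sign to justify and no mixture to evaluate. The Cauchy product is not a separate step either, since it comes out of \eqref{mult}.
\end{enumerate}
\end{remark}

\section{Example families}\label{sec.ex}

Taking $m=1$ and $f(x)=(x-g_s(t))^k/k!$ in \eqref{key} gives the familiar expression
\begin{equation}\label{power}
 a_{s,nk}(t)=\frac1{k!}\,\frac{d^n}{dh^n}\bigl(g_s(t+h)-g_s(t)\bigr)^k\Big|_{h=0},
\end{equation}
which is the one evaluated by \citet{yl}. For Clayton generators $\psi_s(t)=(1+t)^{-1/\theta_s}$ and Gumbel generators $\psi_s(t)=\exp(-t^{1/\theta_s})$ with $\theta_0\le\theta_s$, the nodes are $g_s(t)=(\gamma+t)^{\alpha_s}-\gamma$. Here $\alpha_s=\theta_0/\theta_s$, with $\gamma=1$ for Clayton and $\gamma=0$ for Gumbel. The binomial theorem applied to \eqref{power} yields
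\[
 a_{s,nk}(t)=\frac{(\gamma+t)^{\alpha_sk-n}}{k!}\sum_{i=0}^k(-1)^{k-i}\binom ki(\alpha_si)_n,
\]
where $(x)_n=x(x-1)\cdots(x-n+1)$. These are the coefficients which \citet[Section~4.1]{hp} express through Stirling numbers.

\section{Densities for an arbitrary number of levels}\label{sec.ext}

Consider a finite rooted tree with root $r$ and leaves $1,\dots,d$, and write $\pi(v)$ for the parent of a vertex $v\ne r$. Let each inner vertex $v$, including $r$, carry a generator $\psi_v\in\Psi_\infty$. For a leaf $i$, put $t_i=\psi_{\pi(i)}^{-1}(u_i)$ and let $g_i$ be the identity. For an inner vertex $v$, put
\[
 t_v=\sum_{w:\,\pi(w)=v}g_w(t_w)\qquad\text{and, if $v\ne r$,}\qquad g_v=\psi_{\pi(v)}^{-1}\circ\psi_v.
\]
The corresponding nested Archimedean copula is $C(\bm u)=\psi_r(t_r)$.

Given integer labels $\bm j=(j_v)_{v\ne r}$, let $n_v=1$ for a leaf and $n_v=\sum_{w:\,\pi(w)=v}j_w$ for an inner vertex. Call $\bm j$ \emph{admissible} if $1\le j_v\le n_v$ for all $v\ne r$.

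\begin{corollary}\label{cor}
If all $g_v'$ are completely monotone, then $C$ has the density
\[
 c(\bm u)=\biggl(\,\sum_{\bm j\text{ admissible}}\psi_r^{(n_r)}(t_r)\prod_{v\ne r}B_{n_v,j_v}[g_v](t_v)\biggr)\cdot\prod_{i=1}^d(\psi_{\pi(i)}^{-1})'(u_i).
\]
\end{corollary}

Summing from the leaves upwards gives the recursion which \citet[Section~6]{hp} derive for three levels and describe heuristically beyond that, and which \citet{yl} use for general trees. The corollary is included to show that deeper nesting requires no further tool.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem}]\leavevmode
\begin{enumerate}
\item Suppose that the completely monotone function $\phi=(-1)^k\varphi^{(k)}$ has a zero $t_0$. Being non-negative and non-increasing, $\phi$ vanishes on $[t_0,\infty)$, so all its derivatives vanish at $t_0$. Let $0<t'<t<t_0$ and $q=(t_0-t)/(t_0-t')<1$. Then $x-t\le q(x-t')$ for $x\in[t,t_0]$. Taylor's formula at $t_0$ with integral remainder gives, for every $n$,
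\[
 \phi(t)=\int_t^{t_0}\frac{(x-t)^n}{n!}\,|\phi^{(n+1)}(x)|\,dx
 \le q^n\int_{t'}^{t_0}\frac{(x-t')^n}{n!}\,|\phi^{(n+1)}(x)|\,dx=q^n\phi(t').
\]
Hence $\phi\equiv0$ and $\varphi$ is a polynomial. As $0\le\varphi\le\varphi(1)$ on $[1,\infty)$, it is constant.
\item We may assume that all $u_i>0$. For small $\varepsilon>0$, the integral of $\partial_1\cdots\partial_dH$ over $\prod_i[\varepsilon,u_i-\varepsilon]$ is the alternating sum of the values of $H$ at the corners of this box. As $\varepsilon\downarrow0$, the value at the top corner tends to $H(\bm u)$ and all others tend to $0$. Monotone convergence gives the claim.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix the point $(x_1,\dots,x_m)$ and let $n=n_1+\dots+n_m$. By the chain and product rules, the left side of \eqref{key} depends only on the numbers $f^{(k)}(y)$ and $g_s^{(l)}(x_s)$ with $k,l\le n$. The same is true of the right side. We may therefore replace $f$ and the $g_s$ by their Taylor polynomials of order $n$ at $y$ and $x_s$. All sums below are then finite.

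Let $p_s(h)=g_s(x_s+h)-g_s(x_s)=\sum_{l\ge1}g_s^{(l)}(x_s)h^l/l!$. Expanding $f$ at $y$ and using \eqref{mult},
\begin{equation}\label{expand}
 f\biggl(\sum_{s=1}^mg_s(x_s+h_s)\biggr)
 =\sum_{k\ge0}\frac{f^{(k)}(y)}{k!}\biggl(\sum_{s=1}^mp_s(h_s)\biggr)^k
 =\sum_{\bm j\in\IN_0^m}f^{(j_1+\dots+j_m)}(y)\prod_{s=1}^m\frac{p_s(h_s)^{j_s}}{j_s!}.
\end{equation}
The $s$th factor involves only $h_s$. By \eqref{mult} again, it equals
\[
 \sum_{i_1+i_2+\dots=j_s}h_s^{\,i_1+2i_2+\dots}\prod_{l\ge1}\frac1{i_l!}\biggl(\frac{g_s^{(l)}(x_s)}{l!}\biggr)^{i_l}.
\]
By the definition \eqref{bell}, its $n_s$th derivative at $0$ is $B_{n_s,j_s}[g_s](x_s)$, which is zero unless $1\le j_s\le n_s$. Differentiating \eqref{expand} $n_s$ times in each $h_s$ at $\bm h=\bm 0$ thus gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]\leavevmode
\begin{enumerate}
\item Equation \eqref{inner} is \eqref{key} with $m=1$ and $f(x)=e^{-v_0x}$, for which $f^{(k)}=(-v_0)^kf$.

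If $g_s'$ is not constant, then $\sign g_s^{(l)}(t)=(-1)^{l-1}$ for all $l\ge1$ by Lemma~\ref{lem}~(1). By \eqref{weight}, every summand in \eqref{bell} then has sign $(-1)^{n-k}$. If $g_s'$ is a constant $\lambda>0$, only a summand with $i_1=k=n$ can be non-zero. So $a_{s,nn}=\lambda^n$ and $a_{s,nk}=0$ for $k<n$. For $\psi_s=\psi_0$ one has $\lambda=1$.

\item Apply \eqref{key} with $m=d_0$, $f=\psi_0$, $n_s=d_s$, and $x_s=t_s(\bm u_s)$, so that $y=t(\bm u)$. Insert the result in \eqref{reduce} and collect the terms with $j_1+\dots+j_{d_0}=k$. This shows that the mixed derivative of $C$ is \eqref{dens}. By Part (1), each term is zero or has sign $(-1)^{d-k}(-1)^k(-1)^d=1$. Lemma~\ref{lem}~(2) now shows that \eqref{dens} is the density of $C$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Regard the leaf variables $t_1,\dots,t_d$ as independent. Let $D_v$ differentiate once in each leaf variable of the subtree rooted at $v$. We claim that, for every smooth $f$ on $(0,\infty)$,
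\[
 D_vf(t_v)=\sum_{\bm j}f^{(n_v)}(t_v)\prod_{w\text{ strictly below }v}B_{n_w,j_w}[g_w](t_w),
\]
where $\bm j$ runs through the admissible labels of the vertices strictly below $v$.

For a leaf, both sides equal $f'(t_v)$. Suppose the claim holds for the children $w_1,\dots,w_m$ of $v$. Write $f(t_v)=F(t_{w_1},\dots,t_{w_m})$ with $F(\bm x)=f(\sum_sg_{w_s}(x_s))$, and apply the claim to one argument of $F$ after the other. The subtrees have disjoint leaves, so the coefficients produced at one child are constants for the others. This gives a sum over the labels strictly below the children, each term being the corresponding product of Bell polynomials times $\partial_1^{n_{w_1}}\cdots\partial_m^{n_{w_m}}F$. Proposition~\ref{prop} expands this derivative as the sum over $j_{w_1},\dots,j_{w_m}$, which proves the claim.

Taking $v=r$ and $f=\psi_r$, and passing from the $t_i$ to the $u_i$ as in \eqref{reduce}, shows that the stated formula is the mixed derivative of $C$. Finally, $n_r+\sum_{v\ne r}(n_v-j_v)=d$, since each $j_v$ enters $n_{\pi(v)}$ once and each leaf has $n_v=1$. By the signs in Theorem~\ref{thm}~(1), every term of the formula is therefore non-negative, and Lemma~\ref{lem}~(2) applies as before.
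\end{proof}

\end{document}
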